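\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}

\begin{document}
\title{Periodicity of Continued Fractions in Cubic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cubic analogue of Lagrange's periodicity theorem is false for Poincar\'e's algorithm, in every lattice of every real cubic field. For the Jacobi--Perron, Brun and Selmer algorithms we do not decide the question, but we prove finiteness theorems for the cycles that belong to a given lattice.
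\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\RR$ be a cubic field. A \emph{cubic vector} is a vector $x=(x_1,x_2,x_3)\in K^3$ whose coordinates are positive and linearly independent over $\QQ$. They generate a lattice $M(x)=\ZZ x_1+\ZZ x_2+\ZZ x_3$ in $K$. A multidimensional continued fraction algorithm $T$ replaces $x$ by a smaller positive basis of the same lattice. The oldest one is the \emph{Jacobi--Perron algorithm} \cite{Jacobi,Perron},
\[
T(x)=(x_2-ax_1,\;x_3-bx_1,\;x_1),\qquad a=\lfloor x_2/x_1\rfloor,\quad b=\lfloor x_3/x_1\rfloor .
\]
Three other classical algorithms act on vectors with $x_1<x_2<x_3$. They form
\begin{align*}
&(x_1,\;x_2-x_1,\;x_3-x_2) &&\text{(Poincar\'e \cite{Poincare})},\\
&(x_1,\;x_2,\;x_3-x_2) &&\text{(Brun)},\\
&(x_1,\;x_2,\;x_3-x_1) &&\text{(Selmer)},
\end{align*}
and then sort the result. The sorting permutation is the \emph{digit} of the step. We refer to \cite{Schweiger} for the general theory.

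Lagrange proved that the ordinary continued fraction of a quadratic irrational is eventually periodic. The question whether a given algorithm is eventually periodic on all cubic vectors goes back to Hermite and Jacobi \cite{Hermite,Jacobi}. For the Jacobi--Perron algorithm, Bernstein \cite{Bernstein} found parametric families of periodic vectors, and Dubois and Paysant-Le Roux \cite{DPL} found a periodic vector in every real cubic field; see also \cite{AdamRhin}. Computations going back to Elsner and Hasse \cite{ElsnerHasse} suggest a negative answer in general. Karpenkov \cite{KarpenkovPeriodic} obtained periodicity for totally real cubic vectors with a different kind of algorithm, which also reads the conjugates of $x$. The remaining cubic fields are studied from this point of view in \cite{KarpenkovComplex,Tagnon}.

Lagrange's proof rests on a finiteness statement: a lattice in a real quadratic field has only finitely many reduced bases up to units. We therefore fix the lattice in the cubic problem as well.

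\begin{definition}\label{def:cycle}
The \emph{class} of a rank three lattice $M\subset K$ consists of the cubic vectors $x$ with $M(x)=\mu M$ for some $\mu\in K^\times$. A cubic vector $x$ is \emph{periodic} if $T^Lx=\eta^{-1}x$ for some $L\ge1$ and some scalar $\eta$. If $L$ is minimal, then the rays through $x,Tx,\dots,T^{L-1}x$ form a \emph{cycle} of \emph{length} $L$ with \emph{unit} $\eta$. We call $x$ \emph{eventually periodic} if one of its iterates is periodic.
\end{definition}

An eventually periodic vector has an eventually periodic sequence of digits. Throughout, $\xi'$ and $\xi''$ are the other two conjugates of $\xi\in K$, we write $\Nm(\xi)=\xi\xi'\xi''$, and $\|t\|$ is the distance from $t\in\RR$ to $\ZZ$.

\subsection{Our Contributions}
We first answer the periodicity question for Poincar\'e's algorithm.

\begin{theorem}\label{thm:poincare}
The following cubic vectors have Poincar\'e digit sequences that are not eventually periodic.
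\begin{enumerate}
\item The vectors $(1,\beta,\beta^2)$ with $\beta=\alpha+n$ or $\beta=n\alpha$, where $\alpha>0$ is any cubic irrational and $n$ is any integer that is sufficiently large in terms of $\alpha$.
\item In the class of every lattice of every real cubic field, a set of vectors whose rays are dense in the cone $0\le x_1\le x_2\le x_3$.
\end{enumerate}
\end{theorem}

\begin{example}[Pure cubic vectors]\label{ex:pure}
Let $m=2n^3$ with $n\ge300$. Then the Poincar\'e expansion of $(1,\sqrt[3]{m},\sqrt[3]{m^2})$ is not eventually periodic.
\end{example}

The proofs, in Section~\ref{sec:nonperiodic}, are short. They use orbits in which one coordinate remains the largest forever. This mechanism is due to Nogueira \cite{Nogueira}, who used it to show that the algorithm fails to converge almost everywhere. A statement about almost every vector does not reach the countable set of cubic vectors, and we make that passage with Roth's theorem.

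The other three algorithms converge, so this argument does not apply to them, and \emph{we do not settle their periodicity}. What we prove is that their cycles in a fixed lattice are strongly restricted.

\begin{theorem}\label{thm:jacobi}
Let $M$ be a rank three lattice in a real cubic field. There is an effectively computable constant $C$, depending only on $M$, for which the Jacobi--Perron cycles in the class of $M$ have the following properties.
\begin{enumerate}
\item For every $X\ge3$, at most $C(\log X)^C$ cycles have unit $\eta\le X$.
\item A cycle of length $L$ satisfies $\log\eta\le CL\,2^L$.
\end{enumerate}
In particular, for each $L$ the class contains only finitely many cycles of length $L$, and they can be listed effectively.
\end{theorem}

Since the partial quotients $a,b$ are unbounded, finiteness for a given length is not automatic, and it fails if the lattice is allowed to vary.

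\begin{example}
For an integer $b\ge1$ let $\eta>1$ be the real root of $t^3-bt^2-1$. Then $(\eta^{-1},\eta^{-2},1)$ spans a Jacobi--Perron cycle of length one with unit $\eta>b$.
\end{example}

The unit of a Jacobi--Perron cycle always has norm $1$. For the algorithms of Brun and Selmer both signs occur, and for the negative sign no bound on the length is needed.

\begin{theorem}\label{thm:negative}
Let $M$ be a rank three lattice in a totally real cubic field. The class of $M$ contains only finitely many Brun cycles and finitely many Selmer cycles whose unit has norm $-1$.
\end{theorem}

\begin{example}[The regular heptagon]
Let $\sigma=2.246\ldots$ be the largest root of $t^3-2t^2-t+1$, and put $\rho=\sigma^2-\sigma-1$. Selmer's algorithm gives
\[
(1,\rho,\sigma)\mapsto(1,\sigma-1,\rho)\mapsto(\rho-1,1,\sigma-1)\mapsto(\sigma-\rho,\rho-1,1)=\sigma^{-1}(1,\rho,\sigma).
\]
This is a cycle with $\Nm(\sigma)=-1$.
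\end{example}

Theorems~\ref{thm:jacobi} and~\ref{thm:negative} are proved in Section~\ref{sec:cycles}. Both depend on a substitute for Lagrange's finiteness statement, given in Section~\ref{sec:general}. We attach a width to each basis on a cycle, and Dirichlet's unit theorem shows that there are few wide bases up to units. It then remains to show that every cycle passes through a wide basis. We expect that the restriction on the length in Theorem~\ref{thm:jacobi} can be removed, but we cannot prove this.

\begin{conjecture}
The class of a lattice in a real cubic field contains only finitely many Jacobi--Perron cycles.
\end{conjecture}

\section{Positive bases and units}\label{sec:general}

We fix a rank three lattice $M\subset K$, and we let $\Lambda=\{f\in K:\Tr(fM)\subseteq\ZZ\}$ be its dual. Let
\[
U=\{u\in K: u>0,\ uM=M\}.
\]
This group also preserves $\Lambda$. Every ray in the class of $M$ contains a vector $x$ with $M(x)=M$, and we always use such a representative. The constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are effective and depend only on $M$. The norms of the elements of a lattice have bounded denominators, so
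\begin{equation}\label{eq:normbound}
|\Nm(\xi)|\gg1\qquad\text{for all nonzero }\xi\in M\cup\Lambda .
\end{equation}

\subsection{Properties of periodic vectors}
Let $x$ be a basis of $M$, and let $f=(f_1,f_2,f_3)$ be the dual basis of $\Lambda$, so that $\Tr(x_if_j)$ is $1$ for $i=j$ and $0$ otherwise. In other words, the matrix with rows $(x_i,x_i',x_i'')$ is the inverse of the matrix with columns $(f_j,f_j',f_j'')$. Multiplying the two matrices in the opposite order gives
\begin{equation}\label{eq:dual}
\sum_{i=1}^3x_if_i=1,\qquad \sum_{i=1}^3x_if_i'=\sum_{i=1}^3x_if_i''=0 .
\end{equation}
Let $\Delta$ be the absolute value of the determinant of the second matrix. It depends only on $\Lambda$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\Delta|x_3|=|f_1'f_2''-f_1''f_2'|,\qquad
\Delta|x_3'|=|f_1f_2''-f_1''f_2|,\qquad
\Delta|x_3''|=|f_1f_2'-f_1'f_2| .
\end{equation}
We call $f$ a \emph{positive basis} if all six numbers $f_i$ and $x_i$ are positive.

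\begin{lemma}\label{lem:periodic}
Let $T$ be one of the four algorithms, and let $x$ be a periodic vector with $M(x)=M$ and unit $\eta$. Then $\eta\in U$ has degree three, $\eta>1$, and $|\eta'|,|\eta''|\le\eta$. The dual basis of $x$ is a positive basis.
\end{lemma}

\begin{proof}
Each step of $T$ is inverted by a nonnegative matrix in $\GL(3,\ZZ)$. Hence $Px=\eta x$ for a nonnegative $P\in\GL(3,\ZZ)$, which shows that $\eta\in U$. Every step on a cycle lowers the sum of the coordinates. For the Jacobi--Perron algorithm this holds because the third coordinate of an image is its largest, so that $b\ge1$. Thus $\eta>1$. A unit larger than $1$ is irrational, and so $\eta$ has degree three.

The characteristic polynomial of $P$ is therefore irreducible over $\QQ$, with roots $\eta,\eta',\eta''$. In particular no permutation of the coordinates makes $P$ block triangular. Since $x$ is a positive eigenvector, the Perron--Frobenius theorem shows that $\eta$ is the spectral radius and that its left eigenspace is spanned by a positive vector. Now $P_{ij}=\Tr(\eta x_if_j)$, so $\eta f_j=\sum_iP_{ij}f_i$. Hence the $f_i$ have a common sign, which is positive by \eqref{eq:dual}.
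\end{proof}

\subsection{Finiteness up to units}
For $\xi\in K^\times$ put
\[
z(\xi)=\xi'/\xi''.
\]
The map $z$ is multiplicative, and $z(\xi)=1$ only if $\xi\in\QQ$.

\begin{definition}
Let $f$ be a positive basis, ordered so that $f_1<f_2<f_3$. Its \emph{width} is
\[
\delta(f)=\frac{|z-1|}{\sqrt{|z|}},\qquad\text{where } z=z(f_2/f_1).
\]
\end{definition}

The width does not change when $f$ is multiplied by an element of $U$. We will use twice that
\begin{equation}\label{eq:zsize}
\delta(f)\ge\bigl||z|^{1/2}-|z|^{-1/2}\bigr| .
\end{equation}

\begin{lemma}\label{lem:width}
Let $f_1<f_2<f_3$ be a positive basis of width $\delta$ with dual basis $x$, and put $N_i=|\Nm(f_i)|$. Then
\[
\Delta x_3=\delta\sqrt{\frac{N_1N_2}{f_1f_2}}
\qquad\text{and}\qquad
\delta^2N_1N_2\,\frac{f_3}{f_1}<\Delta^2 .
\]
\end{lemma}

\begin{proof}
We have $z=f_2'f_1''/(f_1'f_2'')$, and hence
\[
\delta=\frac{|f_1'f_2''-f_1''f_2'|}{\sqrt{|f_1'f_1''f_2'f_2''|}} .
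\]
The identity follows from \eqref{eq:cramer} and $|f_i'f_i''|=N_i/f_i$. By \eqref{eq:dual} and positivity, $x_3f_3<1$. Squaring the identity then gives $\delta^2N_1N_2f_3^2/(f_1f_2)<\Delta^2$, and we conclude with $f_3>f_2$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $Y\ge1$, and let $f_1<f_2<f_3$ be a positive basis of width at least $1/Y$. After multiplying $f$ by a suitable element of $U$, we have
\[
f_1\gg1\qquad\text{and}\qquad f_i,\ |f_i'|,\ |f_i''|\ll Y^4\quad(i=1,2,3).
\]
Consequently such bases form $O(Y^{36})$ orbits under $U$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:width} and \eqref{eq:normbound} give
\[
N_1\ll Y^2,\qquad N_2\ll Y^2,\qquad f_3/f_1\ll Y^2,\qquad \delta\ll1 .
\]
By Dirichlet's unit theorem for the order $\{\xi\in K:\xi M\subseteq M\}$, the logarithmic image of $U$ is a lattice of full rank in the trace zero hyperplane. We may therefore multiply $f$ by an element of $U$ so that
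\[
f_1\asymp|f_1'|\asymp|f_1''|\asymp N_1^{1/3}.
\]
Then $1\ll f_1\ll Y^{2/3}$ and $f_2<f_3\ll Y^{8/3}$.

Put $\xi=f_2/f_1>1$. We have $|\xi'\xi''|=N_2/(N_1\xi)\ll Y^2$. Also $|\xi'|\asymp|\xi''|$, by \eqref{eq:zsize} and $\delta\ll1$. Hence $|\xi'|,|\xi''|\ll Y$ and $|f_2'|,|f_2''|\ll Y^{5/3}$.

Finally, \eqref{eq:dual} gives $x_1,x_2<1/f_1$. By Lemma~\ref{lem:width},
\[
\frac{x_1}{x_3},\ \frac{x_2}{x_3}<\frac1{f_1x_3}=\frac{\Delta\sqrt{f_2/f_1}}{\delta\sqrt{N_1N_2}}\ll Y^2 .
\]
Since $x_3f_3'=-x_1f_1'-x_2f_2'$, we get $|f_3'|\ll Y^{11/3}$, and the same bound holds for $f_3''$. The last assertion follows because $\Lambda$ has $O(Y^{12})$ elements all of whose conjugates are $O(Y^4)$.
\end{proof}

\section{Cycles in a fixed lattice}\label{sec:cycles}

A cycle is determined by any one of its rays. Up to the order of its coordinates, that ray is determined by the $U$-orbit of the dual basis. So Proposition~\ref{prop:finite} shows that $O(Y^{36})$ cycles pass through a basis of width at least $1/Y$. We now produce such a basis on the cycles in question.

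\subsection{Jacobi--Perron cycles}
We need the following standard consequence of Baker's theory of linear forms in logarithms; see for example \cite{Matveev}.

\begin{proposition}\label{prop:baker}
Let $\gamma_1,\dots,\gamma_r$ be nonzero complex algebraic numbers. There is an effectively computable $c>0$ with the following property. If $b_1,\dots,b_r\in\ZZ$ and $\gamma_1^{b_1}\cdots\gamma_r^{b_r}\ne1$, then
\[
|\gamma_1^{b_1}\cdots\gamma_r^{b_r}-1|\ge\max(2,|b_1|,\dots,|b_r|)^{-c}.
\]
\end{proposition}

Let $x$ lie on a Jacobi--Perron cycle of length $L$ with unit $\eta$. If $x$ has dual basis $(f_1,f_2,f_3)$, then $Tx$ has dual basis $(f_2,f_3,f_1+af_2+bf_3)$. Hence the dual basis of $T^nx$ has the form $(A_n,A_{n+1},A_{n+2})$, where
\[
A_{n+3}=A_n+a_nA_{n+1}+b_nA_{n+2},\qquad A_{n+L}=\eta A_n .
\]
Here $a_n\ge0$ and $b_n\ge1$, and all $A_n$ are positive by Lemma~\ref{lem:periodic}. The recurrence shows that the sequence increases from $A_2$ on, and by periodicity it increases throughout. It follows that $A_{n+3}>2A_n$, and so $\eta^3>2^L$. We set
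\[
\lambda=2+\log\eta,\qquad\text{so that}\qquad L<5\lambda .
\]

\begin{lemma}\label{lem:wide}
There is an effective $\kappa>0$, depending only on $M$, such that one of the bases $(A_n,A_{n+1},A_{n+2})$ has width at least $1/(20\lambda^{\kappa+1})$.
\end{lemma}

\begin{proof}
Write $\eta$ as a product of powers of a fixed basis $u_1,\dots,u_r$ of $U$. Since $|\eta'|,|\eta''|\le\eta$ and $|\Nm(\eta)|=1$, the logarithms of $|\eta'|$ and $|\eta''|$ have absolute value at most $2\log\eta$. The exponents are therefore $O(\lambda)$. As $\eta$ is irrational, $z(\eta)\neq1$. Proposition~\ref{prop:baker}, applied to $\gamma_i=z(u_i)$, gives an effective $\kappa>0$ with
\begin{equation}\label{eq:baker}
|z(\eta)-1|\ge\lambda^{-\kappa}.
\end{equation}

Put $Y=20\lambda^{\kappa+1}$ and $z_n=z(A_{n+1}/A_n)$, and suppose that all the widths are less than $1/Y$. Then $\sqrt{|z_n|}<2$ by \eqref{eq:zsize}, and hence $|z_n-1|<2/Y$. Since $z_0z_1\cdots z_{L-1}=z(\eta)$ and $2L/Y<1/2$, we obtain
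\[
|z(\eta)-1|\le(1+2/Y)^L-1\le 4L/Y<\lambda^{-\kappa}.
\]
This contradicts \eqref{eq:baker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
Part (1) follows from Lemma~\ref{lem:wide} and Proposition~\ref{prop:finite} with $Y=20(2+\log X)^{\kappa+1}$.

For part (2), start the cycle at the basis given by Lemma~\ref{lem:wide}, and normalize it as in Proposition~\ref{prop:finite}. Then $A_0\gg1$, and all conjugates of $A_0,A_1,A_2$ are bounded in absolute value by a number $H\ge2$ with $\log H\ll\log\lambda$.

Let $y_n$ be the third coordinate of $T^nx$. It is the largest coordinate, so \eqref{eq:dual} gives
\[
|A_{n+2}'|\le|A_n'|+|A_{n+1}'|,
\]
and likewise for the other conjugate. Thus $|A_n'|,|A_n''|\le2^nH$ for all $n\ge0$. By \eqref{eq:cramer},
\[
|y_n'|,\ |y_n''|\ll 2^nHA_{n+1}.
\]
We also have $y_nA_{n+2}<1$ by \eqref{eq:dual}, and $|\Nm(y_n)|\gg1$ by \eqref{eq:normbound}. Therefore
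\[
A_{n+2}<\frac1{y_n}\ll|y_n'y_n''|\ll4^nH^2A_{n+1}^2 .
\]
With $\ell_n=\log\max(A_n,1)$ this reads $\ell_{n+2}\le2\ell_{n+1}+O(n+\log H)$. Dividing by $2^{n+2}$ and summing gives $\ell_n\ll2^n\log H$. Since $\eta=A_L/A_0$, we conclude that $\lambda\ll2^L\log\lambda$. As $\log\lambda\le\sqrt\lambda$, this first gives $\log\lambda\ll L$, and then $\lambda\ll L2^L$.

By part (2), Lemma~\ref{lem:wide} and Proposition~\ref{prop:finite}, every cycle of length $L$ contains a vector whose dual basis lies in a computable finite set. Running $L$ steps of the algorithm from each of these vectors lists all such cycles.
\end{proof}

\subsection{Cycles with a unit of negative norm}
Here a change of sign takes the place of Baker's theory.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Consider a Brun or Selmer cycle of length $L$ with $\Nm(\eta)=-1$. All of its dual bases are positive by Lemma~\ref{lem:periodic}. We claim that in one of them the two smallest elements have norms of opposite sign.

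Suppose not, and let $s_n$ be the common sign of these two norms after $n$ steps. A step replaces one coordinate $x_i$ by $x_i-x_j$. On the dual basis it replaces $f_j$ by $f_j+f_i$ and keeps the other two elements. The smaller of the two kept elements is among the two smallest both before and after the step. Hence $s_{n+1}=s_n$. But after $L$ steps the dual basis has been multiplied by $\eta$, so $s_L=-s_0$. This contradiction proves the claim.

For such a basis $\xi=f_2/f_1$ is positive and has negative norm. Thus $z=\xi'/\xi''<0$, and
\[
\delta(f)=|z|^{1/2}+|z|^{-1/2}\ge2 .
\]
The theorem follows from Proposition~\ref{prop:finite} with $Y=1$.
\end{proof}

This proof bounds the number of cycles effectively. It gives no bound on their lengths, and so it does not give a way to list them.

\section{Non-periodic cubic vectors for Poincar\'e's algorithm}\label{sec:nonperiodic}

Let $0<u<v$ with $v/u$ irrational. Subtract the smaller number from the larger and sort, repeatedly. This gives pairs $u_j<v_j$ with $(u_0,v_0)=(u,v)$. We put
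\[
S(u,v)=\sum_{j\ge0}v_j\in(0,\infty].
\]
Clearly $S(u,v)=u\,S(1,v/u)$. The next lemma isolates the orbits that we need from the picture in \cite{Nogueira}.

\begin{lemma}\label{lem:trap}
Let $x_1<x_2<x_3$ be a cubic vector with $x_3>S(x_1,x_2)$. Then its Poincar\'e digit sequence is not eventually periodic.
\end{lemma}

\begin{proof}
Take $(u_0,v_0)=(x_1,x_2)$. For every $j$ we have
\[
x_3-\sum_{i<j}v_i>\sum_{i\ge j}v_i>v_j .
\]
By induction, $T^jx=(u_j,\,v_j,\,x_3-\sum_{i<j}v_i)$. So each digit is either the identity $\iota$ or the transposition $\tau$ of the first two coordinates. If $x_2/x_1=[a_0;a_1,a_2,\dots]$ is the ordinary continued fraction, then the digit sequence is
\[
\iota^{a_0-1}\,\tau\,\iota^{a_1-1}\,\tau\,\iota^{a_2-1}\,\tau\cdots .
\]
If it were eventually periodic, then so would be $(a_k)$, and $x_2/x_1$ would be quadratic. But $x_2/x_1$ is an irrational element of a cubic field.
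\end{proof}

The sum $S$ diverges for some irrational ratios. A Diophantine condition excludes this.

\begin{lemma}\label{lem:sum}
Let $\xi>1$ and $c>0$, and suppose that $\|q\xi\|\ge c\,q^{-3/2}$ for all integers $q\ge1$. Then
\[
S(1,\xi)\le\frac{\xi^2}{2}+\xi+\frac3c+5 .
\]
\end{lemma}

\begin{proof}
Let $\xi=[a_0;a_1,\dots]$ have convergents $p_k/q_k$. Put $r_{-1}=\xi$, $r_0=1$ and $r_{k+1}=r_{k-1}-a_kr_k$. The numbers $v_j$ are the numbers $r_{k-1}-ir_k$ with $k\ge0$ and $0\le i<a_k$. Comparison with an integral gives
\[
\sum_{i=0}^{a_k-1}(r_{k-1}-ir_k)\le r_{k-1}+\frac{r_{k-1}^2}{2r_k}.
\]
For $k=0$ the right-hand side is $\xi+\xi^2/2$. For $k\ge1$ we have
\[
r_{k-1}\le\frac1{q_{k-1}},\qquad r_k=|q_{k-1}\xi-p_{k-1}|\ge c\,q_{k-1}^{-3/2},
\]
so the right-hand side is at most $q_{k-1}^{-1}+q_{k-1}^{-1/2}/(2c)$. Finally, $q_j\ge\varphi^{j-1}$ with $\varphi=(1+\sqrt5)/2$. Hence $\sum_{j\ge0}q_j^{-1}<5$ and $\sum_{j\ge0}q_j^{-1/2}<6$.
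\end{proof}

Roth's theorem \cite{Roth} states that for every real algebraic irrational $\xi$ and every $\varepsilon>0$ there is $c>0$ with $\|q\xi\|\ge c\,q^{-1-\varepsilon}$ for all $q\ge1$. We use it with $\varepsilon=1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
For part (1), choose $c>0$ with $\|q\alpha\|\ge c\,q^{-3/2}$ for all $q\ge1$. For both $\beta=\alpha+n$ and $\beta=n\alpha$ we then have $\|q\beta\|\ge c\,n^{-3/2}q^{-3/2}$. By Lemmas~\ref{lem:trap} and~\ref{lem:sum}, it is enough that $\beta>1$ and
\begin{equation}\label{eq:large}
\frac{\beta^2}{2}>\beta+\frac{3n^{3/2}}{c}+5 .
\end{equation}
Since $\beta$ grows linearly with $n$, both conditions hold for all large $n$.

For part (2), fix a basis $0<x_1<x_2<x_3$ of the lattice. By Roth's theorem and Lemma~\ref{lem:sum}, $S(x_1,x_2)$ is finite. So for all large integers $n$ the basis
\[
x^{(n)}=(x_1,\;x_2,\;x_3+nx_2)
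\]
satisfies the hypothesis of Lemma~\ref{lem:trap}. Its ray tends to the ray through $(0,0,1)$.

An inverse step of Poincar\'e's algorithm permutes the coordinates and then takes partial sums. For every choice of the permutation, it sends a positive increasing vector $y$ to a positive increasing vector whose image under $T$ is $y$. Hence, if $W\in\GL(3,\ZZ)$ is any product of inverse steps, then $Wx^{(n)}$ is a basis of the same lattice whose orbit contains $x^{(n)}$. Its digits are not eventually periodic, and its ray tends to the ray through $W(0,0,1)$.

It remains to show that these limit rays are dense. Let $p$ be a nonzero integer vector with $0\le p_1\le p_2\le p_3$. Apply the algorithm to $p$, breaking ties arbitrarily. The sum of the coordinates decreases as long as the middle coordinate is positive. We therefore reach a vector $(0,0,g)$ with $g>0$, and $p=g\,W(0,0,1)$ for a product $W$ of inverse steps. Thus every rational ray of the cone is one of the limit rays.
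\end{proof}

To verify Example~\ref{ex:pure}, we use Bennett's inequality \cite{Bennett}
\[
\Bigl|\sqrt[3]{2}-\frac pq\Bigr|>\frac1{4q^{5/2}}\qquad(p\in\ZZ,\ q\ge1),
\]
which allows $c=1/4$ for $\alpha=\sqrt[3]2$. With $\beta=n\sqrt[3]2=\sqrt[3]{m}$, condition \eqref{eq:large} becomes
\[
2^{-1/3}>2^{1/3}n^{-1}+12\,n^{-1/2}+5\,n^{-2}.
\]
The left-hand side exceeds $0.79$, and for $n\ge300$ the right-hand side is less than $0.70$.

\begin{thebibliography}{99}

\bibitem{AdamRhin} B. Adam and G. Rhin, \emph{Periodic Jacobi--Perron expansions associated with a unit}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 527--539.

\bibitem{Bennett} M. A. Bennett, \emph{Effective measures of irrationality for certain algebraic numbers}, J. Austral. Math. Soc. Ser. A \textbf{62} (1997), 329--344.

\bibitem{Bernstein} L. Bernstein, \emph{The Jacobi--Perron Algorithm: Its Theory and Application}, Lecture Notes in Math. 207, Springer, 1971.

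\bibitem{DPL} E. Dubois and R. Paysant-Le Roux, \emph{Algorithme de Jacobi--Perron dans les extensions cubiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{280} (1975), 183--186.

\bibitem{ElsnerHasse} L. Elsner and H. Hasse, \emph{Numerische Ergebnisse zum Jacobischen Kettenbruchalgorithmus in rein-kubischen Zahlk\"orpern}, Math. Nachr. \textbf{34} (1967), 95--97.

\bibitem{Hermite} C. Hermite, \emph{Extraits de lettres de M. Ch. Hermite \`a M. Jacobi sur diff\'erents objets de la th\'eorie des nombres}, J. Reine Angew. Math. \textbf{40} (1850), 261--315.

\bibitem{Jacobi} C. G. J. Jacobi, \emph{Allgemeine Theorie der kettenbruch\"ahnlichen Algorithmen, in welchen jede Zahl aus drei vorhergehenden gebildet wird}, J. Reine Angew. Math. \textbf{69} (1868), 29--64.

\bibitem{KarpenkovPeriodic} O. Karpenkov, \emph{On a periodic Jacobi--Perron type algorithm}, Monatsh. Math. \textbf{205} (2024).

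\bibitem{KarpenkovComplex} O. Karpenkov, \emph{On periodicity of the $\sin^2$-algorithm for non-totally-real cubic vectors}, arXiv:2611.36470 (2026).

\bibitem{Matveev} E. M. Matveev, \emph{An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers. II}, Izv. Math. \textbf{64} (2000), 1217--1269.

\bibitem{Nogueira} A. Nogueira, \emph{The three-dimensional Poincar\'e continued fraction algorithm}, Israel J. Math. \textbf{90} (1995), 373--401.

\bibitem{Perron} O. Perron, \emph{Grundlagen f\"ur eine Theorie des Jacobischen Kettenbruchalgorithmus}, Math. Ann. \textbf{64} (1907), 1--76.

\bibitem{Poincare} H. Poincar\'e, \emph{Sur une g\'en\'eralisation des fractions continues}, C. R. Acad. Sci. Paris \textbf{99} (1884), 1014--1016.

\bibitem{Roth} K. F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.

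\bibitem{Schweiger} F. Schweiger, \emph{Multidimensional Continued Fractions}, Oxford University Press, 2000.

\bibitem{Tagnon} L. Tagnon, \emph{A deterministic $\sin^2$-type algorithm for complex cubic irrationalities with exact periodicity certificates}, arXiv:2608.23281 (2026).

\end{thebibliography}
\end{document}
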